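\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=2cm]{geometry}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Bk}{Bk}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{conjecture}[tw]{Conjecture}
\newtheorem{notation}[tw]{Notation}
\newtheorem{prz}[tw]{Example}
\newtheorem{rem}[tw]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}
\title[Sporadic homology planes]{Sporadic homology planes\\ in characteristics $11$, $13$, $19$ and $31$}
\author{Claude}
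\date{Autonomous unpublished manuscript}

\begin{abstract}
The Negativity Conjecture predicts that $\kappa(K_X+\frac12D)=-\infty$ whenever $X\setminus D$ is an acyclic complex surface. We study ten unimodular weighted trees, built from the $E_8$ diagram, which as boundaries would contradict it. We determine over which algebraically closed fields they bound a homology plane. None does in characteristic zero. Exactly five do in positive characteristic, each for a single prime and in a unique way. On these five surfaces $K_X+\frac12D$ is big and the Flenner--Zaidenberg weak rigidity fails, although the logarithmic Bogomolov--Miyaoka--Yau inequality holds.
\end{abstract}

\maketitle

\section{Main result}

We work over an algebraically closed field $k$ of characteristic $p\geq 0$. By a \emph{homology plane} we mean a surface $S=X\setminus D$, where $X$ is smooth, projective and rational, and $D$ is a simple normal crossing tree of rational curves whose components form a $\Z$-basis of $\Pic X$. Over $\C$ these are exactly the smooth $\Z$-acyclic surfaces \cite{Fuj82,GS89}. Over any $k$ the exact sequence of the pair $(X,D)$ shows that $S$ has the $\Z_l$-cohomology of a point for all primes $l\neq p$. In particular, its Euler characteristic $e(S)$ equals $1$.

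Since Ramanujam's example \cite{Ram71}, the hard part of the classification of such surfaces has been the case of log general type, $\kappa(K_X+D)=2$. The same difficulty arises for complements of rational cuspidal curves, which are $\Q$-acyclic. The approach of Palka and Pe\l ka to both problems rests on the following conjecture.

\begin{conjecture}[Negativity Conjecture, {\cite[4.7]{Pal19}}]\label{conj}
Every smooth completion $(X,D)$ of a smooth complex $\Q$-acyclic surface satisfies $\kappa(K_X+\frac12D)=-\infty$.
\end{conjecture}

The rational cuspidal curves satisfying it are classified in \cite{PP17,PP20}, and the $\Q$-acyclic surfaces in \cite{Pel21}. For log general type it implies the Weak Rigidity Conjecture of Flenner and Zaidenberg \cite{FZ94}, which says that $\chi(\cT_X(-\log D))=0$ on the minimal completion. The usual tools for excluding a potential counterexample are the Noether formula, the logarithmic Bogomolov--Miyaoka--Yau (BMY) inequality, and the contraction of $(-1)$-curves meeting $D$ at most twice.

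This article falls short of deciding Conjecture \ref{conj} over $\C$, even for homology planes. What we prove is that its analogue fails in a few isolated characteristics, for boundaries which these three tests do not exclude.

\begin{tw}[Sporadic homology planes]\label{thm:geometric}
Let $p\in\{11,13,19,31\}$. There is an affine homology plane $S$ of log general type, defined over $\F_p$, whose minimal completion $(X,D)$ has the following properties.
\begin{enumerate}[(a)]
\item The divisor $2K_X+D$ is effective and big, so $\kappa(K_X+\frac12D)=2$. In particular, $f\cdot D\geq5$ for a fiber $f$ of any $\P^1$-fibration of $X$.
\item $\chi(\cT_X(-\log D))=1$.
\item Every $(-1)$-curve $E\not\subseteq D$ satisfies $E\cdot D\geq3$.
\item The positive part $P$ of $K_X+D$ satisfies the BMY inequality $P^2\leq 3e(S)$. The discriminants of all twigs of $D$ are smaller than $p$.
\item In any other characteristic, including $0$, no homology plane has a boundary with the same weighted graph. Hence $(X,D)$ does not lift to characteristic $0$.
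\end{enumerate}
\end{tw}

This is a consequence of a classification result. Number the vertices of the $E_8$ diagram so that $1,\dots,7$ form a chain and $0$ is attached to $3$. For a set of vertices $J$ let $J'$ be the set of vertices outside $J$ which are adjacent to $J$. A \emph{type} is a set $J$ consisting of one vertex or of two adjacent vertices, such that $\#J'\geq2$. There are ten types, listed in Table \ref{table}. None contains the vertex $7$.

\begin{notation}[Boundaries of type $J$]\label{not:type}
A curve $B=F+O+R_0+\dots+R_7$ on a smooth projective surface $Y$ is \emph{of type $J$} if the following hold.
\begin{enumerate}[(i)]
\item $F$ is a rational curve of arithmetic genus $1$ with a cusp, and $F^2=0$.
\item The $R_i$ are $(-2)$-curves, disjoint from $F$, forming the $E_8$ diagram.
\item $O$ is a $(-1)$-curve with $O\cdot F=1$, disjoint from $R_i$ for $i\notin J$.
\item If $J=\{j\}$ then $O\cdot R_j=2$ and $O$ is tangent to $R_j$. If $J=\{j,j'\}$ then $O\cdot R_j=O\cdot R_{j'}=1$ and $O$ passes through $R_j\cap R_{j'}$.
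\end{enumerate}
We denote by $\pi\colon (X,D)\to(Y,B)$ the minimal log resolution.
\end{notation}

The divisor $D$ is a rational tree. With vertices labelled by minus their self-intersection numbers, it has one of the forms
\[
\begin{array}{c@{}c@{}c@{}c@{}c@{}c@{}c@{}c@{}c@{}c@{}l}
&&2&&&&&&2\\
&&|&&&&&&|\\
3&{}-{}&1&{}-{}&6&{}-{}&3&{}-{}&1&{}-{}&4\ (R_j)
\end{array}
\qquad\text{or}\qquad
\begin{array}{c@{}c@{}c@{}c@{}c@{}c@{}c@{}c@{}l}
&&2&&&&&&3\ (R_{j'})\\
&&|&&&&&&\,|\\
3&{}-{}&1&{}-{}&6&{}-{}&2&{}-{}&1-3\ (R_j).
\end{array}
\]
The remaining $(-2)$-curves $R_i$ are attached as in the $E_8$ diagram. Conversely, every tree with this weighted graph contracts to a curve of type $J$. We say that a homology plane with such a boundary is \emph{of type $J$}.

\begin{tw}[Classification of homology planes of type $J$]\label{thm:classification}
A homology plane of type $J$ exists over $k$ if and only if $(J,p)$ is one of
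\[
(\{2\},11),\quad(\{3,4\},11),\quad(\{5\},13),\quad(\{6\},19),\quad(\{5,6\},31).
\]
In each case it is unique up to an isomorphism and is defined over $\F_p$.
\end{tw}

\begin{prz}[Characteristic $31$]
The cubic
\[
y^3-16xy^2+38y^2-33x^2y+10xy-24(y-x^3)=0
\]
meets the cuspidal cubic $\{(s,s^3)\}$ at the roots of $s^4(s-1)^3(s-2)(s+5)$. It has a double point at $(1,1)$ with tangent cone $z(62(x-1)+25z)$, where $z=y-x^3$. This node becomes a cusp modulo $31$. The surface of type $\{5,6\}$ is built from these two cubics.
\end{prz}

Non-liftable log surfaces are plentiful. A standard example, which violates the BMY inequality, comes from the arrangement of all $\F_p$-lines (see \cite[Example 6.4]{Kaw21}). Closest to our construction are the non-liftable log del Pezzo surfaces in characteristic $5$ \cite{ABL22,Nag21}. They also owe their existence to a cuspidal anticanonical curve which appears at a single prime. The description of blowups of a cubic by roots and periods is classical \cite{Dem80,Har85}, and Ramanujam's surface is itself built from a cuspidal cubic.

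In Section \ref{sec:possible} we contract a homology plane of type $J$ to a uniquely determined weak del Pezzo surface. Condition \ref{not:type}(iv) then becomes the vanishing in $k$ of one integer. In Section \ref{sec:realization} we reverse this construction and deduce Theorem \ref{thm:geometric}.

\section{Preliminaries}

\subsection{Log surfaces.}

An \emph{$n$-curve} is a smooth rational curve of self-intersection $n$. Let $\sigma\colon X'\to X$ be the blowup of a point of multiplicity $\mu\geq1$ on a reduced divisor $D$. If $E$ is the exceptional curve and $D'$ is the reduced total transform of $D$ then
\begin{equation}\label{eq:blowup}
2K_{X'}+D'=\sigma^*(2K_X+D)+(3-\mu)E.
\end{equation}

We write a twig $T$ of a rational tree $D$ as $[a_1,\dots,a_n]$, listing minus the self-intersection numbers and starting from the tip $T_1$. Its \emph{discriminant} $d(T)$ is the determinant of minus its intersection matrix. Assume that all $a_i\geq2$. The \emph{bark} $\Bk T$ is the $\Q$-divisor supported on $T$ such that $K_X+D-\Bk T$ is orthogonal to all components of $T$. Its coefficients lie in $(0,1)$, the last one equals $1/d(T)$, and
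\begin{equation}\label{eq:bark}
(\Bk T)^2=-d(T-T_1)/d(T),
\end{equation}
where $d(0)=1$. These are facts of linear algebra, see \cite[II.3]{Miy01}.

\subsection{The root system $E_8$.}

We use the negative definite lattice. Thus roots have square $-2$, and a root basis $r_0,\dots,r_7$ has $r_i\cdot r_j=1$ for adjacent vertices. The highest root
\[
\theta=3r_0+2r_1+4r_2+6r_3+5r_4+4r_5+3r_6+2r_7
\]
is the only root whose products with all $r_i$ are non-positive. We have $\theta\cdot r_7=-1$ and $\theta\cdot r_i=0$ for $i\neq7$. For any other positive root $\alpha$ there is an $i$ with $\alpha\cdot r_i=1$, and then $\alpha+r_i$ is a root.

Fix a type $J$. Then $r_J=\sum_{j\in J}r_j$ is a root. The \emph{level} of $\alpha=\sum a_ir_i$ is $\lambda(\alpha)=\sum_{i\in J'}a_i$, and we put $\ell=\lambda(\theta)$. Adding simple roots one at a time, we see that each of $1,\dots,\ell$ is the level of some root. By Table \ref{table}, $6\leq\ell\leq12$.

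\subsection{Weak del Pezzo surfaces with a cuspidal anticanonical curve.}\label{ssec:dP}

Let $Z$ be a smooth projective rational surface with $K_Z^2=1$, and let $\bar F\in|-K_Z|$ be an irreducible cuspidal curve. Then $-K_Z$ is nef and big, and $\Pic Z=\Z K_Z\oplus K_Z^\perp$ with $K_Z^\perp\cong E_8$. The irreducible curves orthogonal to $K_Z$ are the $(-2)$-curves, and they are disjoint from $\bar F$. Restriction of line bundles gives the \emph{period}
\[
u\colon K_Z^\perp\to\Pic^0\bar F\cong(k,+).
\]
Let $\Phi_u$ be the set of roots with period $0$. We recall the following standard facts with their proofs (cf.\ \cite{Dem80,Har85}).

\begin{lem}[Roots and negative curves]\label{lem:dP}\leavevmode
\begin{enumerate}[(a)]
\item A root $\alpha$ lies in $\Phi_u$ if and only if $\alpha$ or $-\alpha$ is effective. The effective roots form a positive system in $\Phi_u$, whose simple roots are the $(-2)$-curves.
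\item A class $E$ with $E^2=K_Z\cdot E=-1$ which is non-negative on all $(-2)$-curves is the class of a $(-1)$-curve.
\item All effective roots are positive for a root basis $(r_i)$ if and only if there is a sequence of eight blowups $Z\to\P^2$ such that $r_0=h-e_1-e_2-e_3$ and $r_i=e_i-e_{i+1}$ for $i\geq1$. Here $h$ is the pullback of a line and the $e_i$ are the total exceptional divisors.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An effective root is a sum of $(-2)$-curves, so its period is $0$. Conversely, let $u(\alpha)=0$ and assume that $-\alpha$ is not effective. Since $\chi(-\alpha)=h^2(-\alpha)=0$, we get $h^1(K_Z+\alpha)=h^1(-\alpha)=0$. So the nonzero section of $\cO_{\bar F}(\alpha)$ extends to $Z$.

The effective roots are therefore the elements of $\Phi_u$ which are positive on an ample class. Such a root $\alpha$ has a component $C$ with $\alpha\cdot C<0$. Then either $\alpha=C$ or $\alpha-C$ is an effective root. This identifies the simple roots.

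(b) By Riemann--Roch $E$ is effective. Write $E=E_0+Q$, where $E_0$ is irreducible with $K_Z\cdot E_0=-1$ and $Q$ is a sum of $(-2)$-curves. By adjunction, $-1\leq E_0^2=-1-2E\cdot Q+Q^2$. Hence $Q=0$. This argument uses only that $-K_Z$ is nef and big.

(c) Given such blowups, every $(-2)$-curve either has positive degree or equals $e_i-e_j$ with $i<j$, so it is a positive root. Conversely, a root basis determines an orthogonal basis $h,e_1,\dots,e_8$ of $\Pic Z$ by the stated formulas and $K_Z=-3h+\sum e_i$. The class $e_8$ is non-negative on positive roots, so by (b) it is a $(-1)$-curve. After its contraction the $(-2)$-curves are non-negative combinations of $r_0,\dots,r_6$. We continue in the same way with $e_7,\dots,e_1$.
\end{proof}

Assume now that $p=0$ or $p\geq\ell$. We call a root basis \emph{adapted} (to $J$) if $u=c\lambda$ for some $c\in k^*$. For such a basis put
\[
\Pi=\{r_i:i\notin J'\}\ \text{ if } p\neq\ell,\qquad \Pi=\{r_i:i\notin J'\}\cup\{-\theta\}\ \text{ if }p=\ell.
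\]
An adapted basis is \emph{planar} if all effective roots are positive, and \emph{normal} if $\Pi$ is the set of $(-2)$-curves. The two notions differ only when $p=\ell$.

\begin{lem}[Planar and normal bases]\label{lem:bases}
The Weyl group $W$ of $\Phi_u$ acts on adapted bases. Each orbit contains exactly one planar basis and exactly one normal basis. These two have the same roots $r_j$ for $j\in J$.
\end{lem}

\begin{proof}
The group $W$ preserves $u$, so it acts on adapted bases. For any such basis $\Phi_u$ consists of the roots of level $0$, together with those of level $\pm\ell$ if $p=\ell$. A root of level $-\ell$ is the sum of $-\theta$ and a non-negative combination of the $r_i$ with $i\notin J'$. Hence $\Pi$ is a base of $\Phi_u$.

Thus an adapted basis gives two positive systems of $\Phi_u$: the positive roots lying in $\Phi_u$, and the one with base $\Pi$. Both depend $W$-equivariantly on the basis. Since $W$ acts simply transitively on positive systems, each of them is the system of effective roots for exactly one basis in the orbit.

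Because $7\notin J$, the roots $r_j$ with $j\in J$ are orthogonal to the rest of $\Pi$. So they span an irreducible component $\Phi_J$ of $\Phi_u$, and $W$ preserves $\Phi_J$. For both the planar and the normal basis they form the effective base of $\Phi_J$. The element of $W$ relating the two bases preserves this base, so it acts trivially on $\Phi_J$.
\end{proof}

\section{Possible characteristics}\label{sec:possible}

\subsection{Reduction to a weak del Pezzo surface.}

Let $Y\setminus B$ be a homology plane of type $J$. The components of $B$ form a basis of $\Pic Y$. By adjunction $K_Y+F$ is orthogonal to all of them, so $K_Y\sim-F$. Put
\[
G=O+\sum_{j\in J}R_j .
\]
Then $G\cdot O=G\cdot F=1$. Moreover, $G\cdot R_i$ equals $1$ for $i\in J'$ and $0$ otherwise. Hence $G$ is nef and $G^2=1$.

\begin{prop}[Reduction]\label{prop:reduction}
The class $G-F$ contains a $(-1)$-curve $A$. Let $\tau\colon Y\to Z$ be its contraction and put $\bar F=\tau(F)$. Then $(Z,\bar F)$ is as in Section \ref{ssec:dP}, we have $p=0$ or $p\geq\ell$, and $Z$ has a normal basis such that
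\begin{equation}\label{eq:classes}
\tau(O)\sim-K_Z-r_J,\qquad \tau(R_i)\sim-K_Z+r_i\ \ (i\in J'),\qquad \tau(R_i)\sim r_i\ \ (i\notin J').
\end{equation}
\end{prop}

\begin{proof}
We have $(G-F)^2=K_Y\cdot(G-F)=-1$ and $h^2(G-F)=h^0(-G)=0$. So there is an effective divisor $A\sim G-F$.

\begin{claim}
$A$ is a $(-1)$-curve.
\end{claim}
\begin{proof}
Since $G$ is nef and $G\cdot A=0$, all components of $A$ are orthogonal to $G$. In particular, $F$ is not one of them. As $F\cdot A=1$, we can write $A=A_0+Q$ with $A_0$ irreducible, $F\cdot A_0=1$ and $F\cdot Q=0$. Then $A\cdot Q=(G-F)\cdot Q=0$, so adjunction gives $-1\leq A_0^2=-1+Q^2$. By the Hodge index theorem $Q=0$.
\end{proof}

It follows that $\bar F\cong F$ and $\tau^*K_Z\sim-G$. Identify $\Pic Z$ with $A^\perp\subseteq\Pic Y$ and put
\[
r_i=R_i-F\ \ (i\in J'),\qquad r_i=R_i\ \ (i\notin J').
\]
These classes are orthogonal to $A$ and $G$ and have the intersection matrix of $E_8$. So they form a root basis of $K_Z^\perp$, and \eqref{eq:classes} holds. Since the $R_i$ are disjoint from $F$, we have $u=c\lambda$, where $c$ is the class of $\cO_F(-F)$.

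\begin{claim}\label{cl:level}
No root of positive level is effective.
\end{claim}
\begin{proof}
A root of level $m>0$ equals $\sum a_iR_i-mF$ with all $a_i\geq0$. The divisor $\sum a_iR_i$ has negative definite support, so it is the only member of its linear system. It does not contain $F$.
\end{proof}

\begin{claim}\label{cl:char}
We have $mc\neq0$ for $0<m<\ell$.
\end{claim}
\begin{proof}
Suppose that $mc=0$, and let $\alpha$ be a root of maximal height among those of level $m$. Since $\alpha\neq\theta$, we have $\alpha\cdot r_i=1$ for some $i$, and by maximality $i\in J'$. By Lemma \ref{lem:dP}(a) and Claim \ref{cl:level}, $-\alpha$ is a sum of $(-2)$-curves of $Z$. The $(-1)$-curve $\tau(R_i)$ is not one of them, so
\[
0\leq-\alpha\cdot\tau(R_i)=-\alpha\cdot r_i=-1;
\]
a contradiction.
\end{proof}

Claim \ref{cl:char} shows that $c\neq0$ and that $p=0$ or $p\geq\ell$. The positive roots of level $0$ are sums of the $R_i$, so they are effective. If $p=\ell$ then the roots of level $-\ell$ are effective too, by Lemma \ref{lem:dP}(a) and Claim \ref{cl:level}. Hence the basis is normal.
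\end{proof}

\subsection{The planar model and its discriminant.}

Let $\Gamma\subseteq\P^2$ be the cuspidal cubic $y=x^3$. We parametrize its smooth locus by $s\mapsto(s,s^3)$. Three points are collinear exactly when their parameters add up to zero.

For a type $J$ let $u_1,\dots,u_9$ be the integers in Table \ref{table}; their sum is $0$. Let $j$ be the least nonzero element of $J$ and put $a=u_j=u_{j+1}$. Write
\[
g(s)=\prod_{i=1}^9(s-u_i)=s^9+c_7s^7+c_6s^6+\dots+c_0
\]
and define the integers
\begin{equation}\label{eq:Delta}
\begin{gathered}
b_0=\tfrac12g''(a),\qquad b_1=18a^5+8c_7a^3+6c_6a^2+2c_5a+c_4,\qquad b_2=3a^3+c_7a+c_6,\\
\Delta_J=b_1^2-4b_0b_2 .
\end{gathered}
\end{equation}

Let $Z_J$ be the surface obtained by blowing up the points with parameters $u_1,\dots,u_8$, in this order, on the successive proper transforms of $\Gamma$. Let $\bar F_J\subseteq Z_J$ be the proper transform of $\Gamma$. The root basis from Lemma \ref{lem:dP}(c) has periods
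\begin{equation}\label{eq:periods}
u(r_0)=-(u_1+u_2+u_3),\qquad u(r_i)=u_i-u_{i+1}\ \ (i\geq1).
\end{equation}
The integers $u_i$ are chosen so that $u=c\lambda$ with $c=-1$ or $c=-3$. Hence this basis is planar whenever $p=0$ or $p\geq\ell$.

\begin{lem}[The discriminant]\label{lem:discriminant}
Assume that $p=0$ or $p\geq\ell$, and that $(Z,\bar F)$ has a planar basis.
\begin{enumerate}[(a)]
\item There is an isomorphism $(Z,\bar F)\cong(Z_J,\bar F_J)$ respecting the bases.
\item Let $R_j$ be the $(-2)$-curve of class $r_j$, and let $G\in|-K_Z|$ contain $R_j$ with multiplicity one. Then $G-R_j$ meets $R_j$ in a single point if and only if $\Delta_J=0$ in $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\sigma\colon Z\to\P^2$ be the morphism given by Lemma \ref{lem:dP}(c). Since $\bar F\cdot e_i=1$ and $\bar F\cdot h=3$, it maps $\bar F$ isomorphically onto a cuspidal cubic, and its centers are smooth points of the proper transforms of this cubic. As $p\neq2,3$, we may take the cubic to be $\Gamma$.

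The linear system \eqref{eq:periods} has determinant $\pm3$. So the condition $u=c\lambda$ determines the parameters of the centers up to a common nonzero factor. An automorphism $(x,y)\mapsto(tx,t^3y)$ removes this factor.

(b) The cubic $\bar G=\sigma_*G$ satisfies $G=\sigma^*\bar G-\sum e_i$ and is different from $\Gamma$. So it meets $\Gamma$ at the roots of $g$. For some $\nu\in k$ its equation is
\[
y^3+c_7xy^2+c_6y^2+c_5x^2y+c_4xy+c_3y+c_2x^2+c_1x+c_0+\nu(y-x^3)=0 .
\]
In the coordinates $x$ and $z=y-x^3$ the left-hand side becomes
\[
g(x)+z\,(3x^6+2c_7x^4+2c_6x^3+c_5x^2+c_4x+c_3+\nu)+z^2(3x^3+c_7x+c_6)+z^3 .
\]

For $i<j$ we have $u_i\neq a$ in $k$. Hence $R_j$ is the proper transform of the first exceptional curve over the point $(x,z)=(a,0)$. Its multiplicity in $G$ is one, so $\bar G$ has a double point there. The tangent cone of this double point is
\[
b_0(x-a)^2+b_1(x-a)z+b_2z^2=0.
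\]
Right after the blowup of this point, the image of $G-R_j$ is, near the exceptional curve, the proper transform of $\bar G$. It cuts out the tangent cone on that curve. A further blowup at a point of the exceptional curve replaces the image of $G-R_j$ by its total transform, which does not change this intersection divisor. Therefore $(G-R_j)|_{R_j}$ is supported at one point exactly when the quadratic form above is degenerate.
\end{proof}

\begin{prop}[Possible characteristics and uniqueness]\label{prop:necessary}
If a homology plane of type $J$ exists over $k$ then $(J,p)$ is one of the pairs in Theorem \ref{thm:classification}, and $(Y,B)$ is unique up to an isomorphism.
\end{prop}

\begin{proof}
By Proposition \ref{prop:reduction} we have $p=0$ or $p\geq\ell$, and $Z$ has a normal basis. Lemma \ref{lem:bases} gives a planar basis with the same $r_j$. The curve $A$ is disjoint from $G$, so $\tau$ maps $G$ isomorphically onto a member of $|-K_Z|$. By \ref{not:type}(iv) and Lemma \ref{lem:discriminant}(b), $\Delta_J=0$ in $k$.

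The integers $\Delta_J$ are listed in Table \ref{table}. None of them is zero. Their prime divisors $p\geq\ell$ give exactly the five stated pairs; note that $11<\ell$ for $J=\{3\}$.

By Lemma \ref{lem:discriminant}(a) the pair $(Z,\bar F)$ with its planar basis is unique, and by Lemma \ref{lem:bases} it determines the normal basis. The negative curves $\tau(O)$ and $\tau(R_i)$ are determined by their classes \eqref{eq:classes}. Finally, $\tau(A)=\bar F\cap\tau(R_i)$ for $i\in J'$. Hence $(Y,B)$ is unique.
\end{proof}

\section{Realization of the types}\label{sec:realization}

\subsection{Existence.}

The next proposition completes the proof of Theorem \ref{thm:classification}.

\begin{prop}[Existence]\label{prop:existence}
For each pair $(J,p)$ in Theorem \ref{thm:classification} there is an affine homology plane of type $J$ defined over $\F_p$.
\end{prop}

\begin{proof}
Take $(Z,\bar F)=(Z_J,\bar F_J)$, and let $(r_i)$ be the normal basis provided by Lemma \ref{lem:bases}. For $i\notin J'$ let $R_i$ be the $(-2)$-curve of class $r_i$. The classes $-K_Z-r_J$ and $-K_Z+r_i$ for $i\in J'$ are non-negative on $\Pi$. By Lemma \ref{lem:dP}(b) they contain $(-1)$-curves, which we call $O$ and $\bar R_i$.

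No two vertices of $J'$ are adjacent, and each is adjacent to exactly one vertex of $J$. Therefore
\[
\bar R_i\cdot\bar R_{i'}=1,\qquad \bar R_i\cdot O=0,\qquad \bar R_i\cdot\bar F=O\cdot\bar F=1\qquad(i,i'\in J',\ i\neq i').
\]
The periods $u(r_i)$ with $i\in J'$ are all equal. So the line bundles $\cO_{\bar F}(\bar R_i)$ are isomorphic, and all $\bar R_i$ meet $\bar F$ at the same smooth point $q$. This point lies neither on $O$ nor on any $(-2)$-curve.

Let $Y\to Z$ be the blowup of $q$. Let $F$ and $R_i$ for $i\in J'$ be the proper transforms of $\bar F$ and $\bar R_i$. The blowup separates these curves, so $B=F+O+\sum R_i$ satisfies \ref{not:type}(i)--(iii), and the intersection numbers in (iv) are as required. Now apply Lemma \ref{lem:discriminant}(b) to $G=O+\sum_{j\in J}R_j$. Since $p$ divides $\Delta_J$, condition (iv) holds.

The curve $F$ is orthogonal to all components of $B$ except $O$, and $F\cdot O=1$. Since $E_8$ is unimodular, so is the intersection matrix of the ten components of $B$. As $\Pic Y$ has rank $10$, they form a basis. Thus $Y\setminus B$ is a homology plane of type $J$.

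The surface $Z_J$ is obtained by blowing up $\F_p$-points. All classes in $\Pic Z_J$ are therefore Galois invariant, and so is every negative curve. Hence the construction is defined over $\F_p$.

It remains to see that $Y\setminus B$ is affine. Start from the nef divisor $G$ and add adjacent components of $B$ one at a time, with small positive coefficients. This gives a nef effective $\Q$-divisor with support $B$. Write an ample class in terms of the components of $B$ and add a large multiple of this divisor. The result is an ample effective divisor with support $B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:geometric}.}

\begin{proof}
We show that each of the five surfaces has the stated properties. We keep the notation of Section \ref{sec:possible}. The $(-1)$-curves of $D$ are branching, so $(X,D)$ is minimal. The curve $A$ meets $F$ and each $R_i$ with $i\in J'$ once, and it meets no other component of $B$. It avoids the centers of $\pi$, so we also regard it as a curve on $X$.

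(a) Put $R=\sum_{i\notin J}R_i$. Then
\[
2K_Y+B\sim G-F+R\sim A+R .
\]
For distinct $i,i'\in J'$ the divisor $N=R_i+2A+R_{i'}$ is nef. The curve $A+R$ is connected and has more than three components, so another component $C$ of it meets $N$. Then $N+\varepsilon C$ is nef and big for small $\varepsilon>0$, and so $A+R$ is big.

All blowups in $\pi$ have $\mu\leq3$. By \eqref{eq:blowup},
\begin{equation}\label{eq:2K+D}
2K_X+D\sim\pi^*(A+R)+Q
\end{equation}
for an effective $\pi$-exceptional divisor $Q$. So $2K_X+D$ is effective and big, and $K_X+D$ is big as well. A fiber $f$ of a $\P^1$-fibration satisfies $f\cdot D-4=f\cdot(2K_X+D)>0$.

(b) We have $\chi(\cT_X)=2K_X^2-10$ and $K_X^2=10-\#D$. The exact sequence
\[
0\to\cT_X(-\log D)\to\cT_X\to\bigoplus_{C\subseteq D}\cO_C(C)\to0
\]
and adjunction give $\chi(\cT_X(-\log D))=K_X^2+K_X\cdot D$. From the graph of $D$ we read that $(K_X^2,K_X\cdot D)$ equals $(-5,6)$ if $\#J=1$ and $(-4,5)$ if $\#J=2$.

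(c) Suppose that $E\cdot D\leq2$. Then $E\neq A$, because $A\cdot D=1+\#J'\geq3$. Since $E\cdot(2K_X+D)\leq0$, formula \eqref{eq:2K+D} shows that $\pi(E)$ is disjoint from $A+R$. By the Hodge index theorem $\pi(E)^2<0$. So $E$ is disjoint from the exceptional loci of $\pi$ and $\tau$.

Its image $\bar E$ on $Z$ is thus a $(-1)$-curve, of class $-K_Z+\alpha$ for some root $\alpha$. Intersecting $\bar E$ with the curves in \eqref{eq:classes}, we get
\[
\alpha\cdot r_i=-1\ \ (i\in J'),\qquad\alpha\cdot r_i=0\ \ (i\notin J\cup J'),\qquad\alpha\cdot r_j\geq0\ \ (j\in J),\qquad\alpha\cdot r_J\leq1 .
\]
If $\alpha\cdot r_J=0$ then $\alpha$ is non-positive on all $r_i$, so $\alpha=\theta$. This is impossible because $\#J'\geq2$. If $\alpha\cdot r_J=1$ then $\alpha+r_J$ is a root. It is orthogonal to $r_i$ for $i\notin J$ and non-positive on $r_j$ for $j\in J$, so it equals $\theta$. This is impossible because $7\notin J$.

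(d) Let $\Bk D$ be the sum of the barks of the maximal twigs of $D$, and put $P=K_X+D-\Bk D$. By \eqref{eq:2K+D}, $K_X+D$ is $\Q$-linearly equivalent to an effective $\Q$-divisor $M$ supported on $D+A$. The divisor $M-\Bk D$ is orthogonal to the components of the twigs. These are negative definite, so $M-\Bk D$ is effective too.

It therefore suffices to check that $P$ is nef on the components of $D+A$. It is zero on the non-branching components of $D$. A branching component $C$ meets three other components and at most two maximal twigs $T$, so $P\cdot C=1-\sum1/d(T)\geq0$. The proper transform of $F$ lies in no twig, so $P\cdot A=\#J'-A\cdot\Bk D>0$. Hence $P$ is nef, and it is the positive part of $K_X+D$.

By (b) and adjunction, $(K_X+D)^2=1-2=-1$. So $P^2=-1-(\Bk D)^2$, and \eqref{eq:bark} gives the following values.
\[
\begin{array}{c|c|l|c}
J&p&\text{maximal twigs of }D&P^2\\ \hline
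\{2\}&11&[3],\ [2],\ [2],\ [2],\ [2],\ [2,2,2,2]&32/15\\
\{3,4\}&11&[3],\ [2],\ [2],\ [2,2],\ [2,2,2,3]&16/9\\
\{5\}&13&[3],\ [2],\ [2],\ [2],\ [2,2],\ [2,2]&13/6\\
\{6\}&19&[3],\ [2],\ [2],\ [2],\ [2],\ [2,2]&2\\
\{5,6\}&31&[3],\ [2],\ [2],\ [2,2],\ [2,3]&8/5
\end{array}
\]
In all cases $P^2<3$, and all twigs have discriminant at most $9$.

(e) The first statement is part of Theorem \ref{thm:classification}. Suppose that $X$ lifts, together with the components of $D$, over a discrete valuation ring of mixed characteristic. The geometric generic fiber is rational, by semicontinuity and Castelnuovo's criterion. It has the same $K^2$ as $X$, hence the same Picard rank. The lift of $D$ has the same unimodular weighted graph. Its complement is then a homology plane of type $J$ in characteristic $0$; a contradiction.
\end{proof}

\begin{rem}[An affine line]
For $(J,p)=(\{3,4\},11)$ we have $p=\ell$, so $Z$ contains a $(-2)$-curve of class $-\theta$. By \eqref{eq:classes} its preimage meets $B$ exactly once, in $R_7$. This homology plane of log general type therefore contains an affine line, which cannot happen over $\C$ by \cite{MT92}.
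\end{rem}

\begin{table}[ht]
\centering\scriptsize
\renewcommand{\arraystretch}{1.5}\setlength{\arraycolsep}{3pt}
$\begin{array}{c|c|c|l|c|l|l|l}
J&J'&\ell&u_1,\dots,u_8;\,u_9&a&c_7,\ c_6,\ c_5,\ c_4&b_0,\ b_1,\ b_2&\Delta_J\\ \hline
2&1,3&8&-2,1,1,4,4,4,4,4;\,-20&1&-243,\ 2562,\ -10800,\ 16416&-15309,\ 8262,\ 2322&2^2\cdot3^{14}\cdot\mathbf{11}\\
3&0,2,4&12&0,0,1,1,2,2,2,2;\,-10&1&-59,\ 322,\ -776,\ 976&11,\ 902,\ 266&2^2\cdot3^6\cdot5^2\cdot11\\
4&3,5&10&0,0,0,1,1,2,2,2;\,-8&1&-39,\ 162,\ -276,\ 216&-9,\ 342,\ 126&2^2\cdot3^5\cdot5^3\\
5&4,6&8&0,0,0,0,1,1,2,2;\,-6&1&-23,\ 66,\ -68,\ 24&7,\ 118,\ 46&2^2\cdot3^5\cdot\mathbf{13}\\
6&5,7&6&0,0,0,0,0,1,1,2;\,-4&1&-11,\ 18,\ -8,\ 0&-5,\ 22,\ 10&2^2\cdot3^2\cdot\mathbf{19}\\ \hline
0,3&2,4&9&-1,-1,2,2,5,5,5,5;\,-22&2&-297,\ 3378,\ -15093,\ 24948&17496,\ 27216,\ 2808&2^{10}\cdot3^{12}\\
2,3&0,1,4&10&-1,2,2,2,5,5,5,5;\,-25&2&-369,\ 5034,\ -30213,\ 93060&0,\ 69984,\ 4320&2^{10}\cdot3^{14}\\
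3,4&0,2,5&11&0,0,1,1,1,2,2,2;\,-9&1&-48,\ 234,\ -501,\ 558&0,\ 594,\ 189&2^2\cdot3^6\cdot\mathbf{11}^2\\
4,5&3,6&9&0,0,0,1,1,1,2,2;\,-7&1&-30,\ 108,\ -159,\ 108&0,\ 216,\ 81&2^6\cdot3^6\\
5,6&4,7&7&0,0,0,0,1,1,1,2;\,-5&1&-16,\ 38,\ -33,\ 10&0,\ 62,\ 25&2^2\cdot\mathbf{31}^2
\end{array}$
\medskip
\caption{Numerical data for the ten types, see \eqref{eq:Delta}. Prime divisors of $\Delta_J$ which are at least $\ell$ are in bold.}\label{table}
\end{table}

\end{document}
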